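\documentclass[aps,pre,onecolumn,12pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Slow collisions and wobbling dipoles of two-dimensional solitons in the diffractive-diffusive Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We report a rigorous analysis of slow head-on interactions between two identical dissipative solitons in the two-dimensional (2D) diffractive-diffusive complex Ginzburg-Landau equation (CGLE) with the cubic-quintic nonlinearity. Earlier simulations showed that slow in-phase solitons merge, while solitons with opposite signs form wobbling dipoles. Assuming that the dispersion is not normal, that the single soliton is linearly stable, and that two tail amplitudes do not vanish, we prove that both outcomes disappear below a threshold velocity. Slower solitons rebound without touching or, at exceptional velocities, stop on a potential barrier. The velocity $P$ changes in the rebound by $O(P^{2}\ln (1/P))$, and the coefficient is found explicitly. Wide horizontal dipoles exist in an infinite sequence of potential wells, but none of them wobbles forever: the delay of the interaction excites the oscillations at a universal rate, and the breakup velocities are quantized. A weak spatial filter turns the wobbling into a persistent one, with a uniquely selected amplitude.
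\end{abstract}

\maketitle

\section{Introduction}

Complex Ginzburg-Landau equations (CGLEs) describe patterns in media where gain and loss compete with dispersion and diffraction \cite{AK}. With the cubic-quintic (CQ) nonlinearity they support stable dissipative solitons, whose bound states are a central topic in laser physics \cite{review}. A model of a wide-aperture cavity, in which stable two-dimensional (2D) solitons were found numerically \cite{SM}, is the diffractive-diffusive CGLE,
\begin{equation}
iU_{Z}+\tfrac{1}{2}U_{XX}+\tfrac{1}{2}(\beta -i)U_{TT}=-\left[ iU+(1-i\gamma _{1})|U|^{2}U+i\gamma _{2}|U|^{4}U\right] .  \label{CGL}
\end{equation}
Here $Z$ is the propagation distance, $X$ the transverse coordinate, $T$ the reduced time, $\beta$ the dispersion coefficient, and $\gamma_{1}$, $\gamma_{2}$ the cubic gain and quintic loss. There is no diffusion along $X$, so the Galilean boost sets a soliton in motion along this axis at any velocity $P$.

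Wainblat and Malomed \cite{WM} simulated collisions of such solitons. They observed passage at large $P$ and chaotic delocalization at intermediate $P$. At the smallest velocities studied, in-phase solitons merged, and solitons with opposite signs formed oscillating bound states, which they called \emph{wobbling dipoles}. The interaction decreases exponentially with the distance, hence simulations can hardly reach the limit $P\rightarrow 0$ or decide whether a wide dipole oscillates forever.

The analytical approach to these questions goes back to Malomed's potential of interaction between oscillating tails \cite{M91,M98}; see also Refs. \cite{AMC,TVZ}. The closest work is that of Vladimirov, Khodova and Rosanov \cite{VKR}. By formal asymptotics they derived interaction equations for a 1D Galilean-invariant laser model, and found stable bound states. Our equations of motion are of the same type, and we claim no priority for their general form. Rigorous reductions by projection onto adjoint modes, whose scheme we follow, are known for parabolic systems \cite{Ei,ZM}. Their recent application to the 2D CQ CGLE \cite{TL} requires diffusion and excludes Jordan blocks at the zero eigenvalue. Equation (\ref{CGL}) violates both conditions. A Jordan block does occur for reaction-diffusion pulses near a drift bifurcation, where very slow pulses may be reflected \cite{EMN} or annihilated \cite{NTU}, but those systems are parabolic too.

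In this work we determine the fate of all slow, well-separated, mirror-symmetric soliton pairs in Eq. (\ref{CGL}), for all $Z>0$. The two assumptions, (H1) and (H2) below, concern the single soliton only. They are of the kind customary in the theory of pulse interactions, and are not verified here for particular coefficients. The gain and loss need not be small.

In Section II we derive the equations of motion, with errors which vanish at the stationary bound states. This accuracy makes it possible to construct a strictly growing functional, which rules out persistent wobbling of wide pairs (Theorem \ref{T1}). It follows that very slow solitons neither merge nor form a dipole, and the law of their rebound is obtained (Theorem \ref{T2}). In Section III we find the rate of self-excitation of wide dipoles and the velocity of their breakup (Theorem \ref{T3}). We then prove that persistent wobbling appears under weak spatial filtering (Theorem \ref{T4}).

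\section{Slow two-soliton collisions}

\subsection{The soliton and its tails}

Let $\omega$ be the soliton's propagation constant. The substitution $U=e^{i\omega Z}u$ gives
\begin{equation}
u_{Z}=Au+N(u),\quad A=\tfrac{i}{2}(\partial _{X}^{2}+D\partial _{T}^{2}-m^{2}),\quad N(u)=(\gamma _{1}+i)|u|^{2}u-\gamma _{2}|u|^{4}u,  \label{u}
\end{equation}
where $D=\beta -i$ and $m^{2}=2(\omega -i)$. We choose the root
\[
m=a-i/a,\qquad a=\big(\omega +\sqrt{1+\omega ^{2}}\big)^{1/2},\qquad |m|^{2}=2\sqrt{1+\omega ^{2}}.
\]
All fields are even in $T$. The norm $\Vert \cdot \Vert$ is that of $H^{2}(\mathbb{R}^{2})$, and $\langle f,g\rangle =\re\iint \bar{f}g\,dXdT$. We write $f\lesssim g$ for $f\leq Cg$, and $f\asymp g$ for two-sided bounds. Constants $C,c>0$ do not depend on the solution or on the separation.

Let $Q$ be a stationary solution of Eq. (\ref{u}). Denote by $K=N^{\prime }(Q)$ the real-linear derivative of $N$, and put $L=A+K$. The symmetries of Eq. (\ref{u}) generate three modes,
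\[
e_{l}=B_{l}Q,\qquad (B_{1},B_{2},B_{3})=(-\partial _{X},iX,i),\qquad Le_{2}=e_{1},\quad Le_{1}=Le_{3}=0.
\]

\textbf{(H1)} \emph{$\beta \geq 0$, and Eq. (\ref{u}) has a nonzero stationary solution $Q\in H^{2}$, even in $X$ and $T$. The only eigenvalue of $L$ in the closed right half-plane is zero, and its generalized eigenspace is spanned by $e_{1},e_{2},e_{3}$.}

The essential spectrum of $L$ has real part $\leq -1$, so zero is isolated. Let $\Pi =\sum e_{j}\langle \eta _{j},\cdot \rangle$ be its spectral projection. Then $\langle \eta _{j},e_{l}\rangle$ is the unit matrix, $L^{\ast }\eta _{1}=\eta _{2}$, and $L^{\ast }\eta _{2}=L^{\ast }\eta _{3}=0$. The modes $\eta _{1},\eta _{2}$ are odd in $X$. The second assumption says that the tails of $Q$ and $\eta_2$ along the $X$ axis have nonzero amplitudes:

\textbf{(H2)} \emph{The complex numbers $I_{1}=\iint N(Q)e^{mX}dXdT$ and $I_{2}=\iint \overline{K^{\ast }\eta _{2}}\,e^{-mX}dXdT$ are different from zero.}

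\begin{lemma}\label{tails}
(i) The functions $Q$, $\eta _{j}$ and their derivatives are $O(e^{-0.95a|X|-\alpha |T|})$ for some $\alpha >0$. (ii) There is $c_{0}\neq 0$ such that, for $\zeta =O(e^{-2a|X|-\alpha |T|})$, $k\geq 0$ and $r\rightarrow \infty$,
\[
\partial _{r}^{k}\iint \bar{\zeta}\,Q(X+r,T)\,dXdT=c_{0}I_{1}(-m)^{k}\frac{e^{-mr}}{\sqrt{r}}\left[ \iint \bar{\zeta}e^{-mX}dXdT+O(1/r)\right] .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the Fourier variable for $T$, and $\kappa =\sqrt{m^{2}+D\tau ^{2}}$. Since $\arg \kappa \in (-\pi /2,0)$ and $\arg D\in \lbrack -\pi /2,0)$, we have $d\re\kappa /d(\tau ^{2})=\re(D/2\kappa )>0$. Therefore $\re\kappa \geq a+c\min (\tau ^{2},|\tau |)$. It follows that $A$ and $A^{\ast }$ stay invertible in spaces with weights $e^{\pm 0.95aX\pm \alpha T}$, if $\alpha$ is small.

The potentials in the equations for $Q$ and $\eta _{j}$ vanish at infinity. We treat a compactly supported part of the potential as a source, and the small rest by a Neumann series, which converges in both the weighted and unweighted spaces. For $\eta_1$, the already estimated $\eta_2$ is an additional source. Together with elliptic regularity, this gives (i).

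Further, $Q=-i\mathcal{G}\ast N(Q)$, with $\mathcal{G}=(2\pi )^{-1}\int e^{-\kappa |X|+i\tau T}d\tau /\kappa$. For $X\geq 1$, Laplace's method gives $|\mathcal{G}|\lesssim e^{-aX}$ and
\[
\mathcal{G}=(2\pi mDX)^{-1/2}e^{-mX}\left[ 1+O\big((1+T^{2})/X\big)\right] .
\]
Insert this into the double integral of $\bar{\zeta}(X,T)\mathcal{G}(r+X-X^{\prime },T-T^{\prime })N(Q)(X^{\prime },T^{\prime })$. The region $|X|+|X^{\prime }|>r/2$ contributes $O(e^{-1.4ar})$, and the rest gives (ii) for $k=0$. For $k>0$, apply the derivatives to $N(Q)$ and integrate by parts in $I_1$.
\end{proof}

We next need the damping of perturbations around two solitons. Let $K_{\pm }$ be the operator $K$ centered at $X=\pm r/2$, and $L_{r}=A+K_{+}+K_{-}$. The two classes of collisions correspond to fields invariant under
\[
(Jf)(X,T)=\sigma f(-X,T),
\]
with $\sigma =+1$ for in-phase solitons and $\sigma =-1$ for opposite signs. From now on $u=Ju$, which is preserved by the evolution.

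\begin{lemma}\label{damp}
There is $Z_{0}$ such that, for all large $r$ and all $w=Jw$,
\[
\Vert e^{Z_{0}L_{r}}w\Vert \leq \tfrac{1}{4}\Vert w\Vert +C\textstyle\sum_{j}|\langle \eta _{j}(X-r/2,T),w\rangle |.
\]
\end{lemma}

\begin{proof}
Put $S_{0}(Z)=e^{ZA}$, so that $\Vert S_{0}(Z)\Vert \leq e^{-Z}$. We first show that the map $f\mapsto KS_{0}(\cdot )f$ is compact from $H^{2}$ to $L^{2}((0,Z);H^{2})$. By the Leibniz rule, it is enough to consider $\chi S_{0}(\cdot )f$ in $L^{2}$, with an exponentially localized multiplier $\chi$.

Let $k$ be the Fourier variable for $X$. Components with $|\tau |>k_{0}$ give an operator of norm $O(1/k_{0})$, due to the diffusion. For components with $|k|>k_{0}$, use the local-smoothing argument \cite{KPV}. At fixed $X$ and $\tau$, the change of variable $k\mapsto k^{2}/2$ on each half-line and Plancherel's theorem in $Z$ bound the $Z$-integral of the squared field by $C\int |\hat{f}|^{2}dk/|k|$. Integration over $\tau$, and over $X$ with weight $\sup_{T}|\chi |^{2}$, gives a norm $O(k_{0}^{-1/2})$. The remaining components give a Hilbert-Schmidt operator. Letting $k_{0}\rightarrow \infty$ proves the compactness.

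Hence $e^{ZL}-S_{0}(Z)=\int_{0}^{Z}e^{(Z-s)L}KS_{0}(s)ds$ is compact. Outside the disk of radius $e^{-Z}$, the spectrum of $e^{ZL}$ thus consists of isolated eigenvalues of finite multiplicity, generated by eigenvalues of $L$ \cite{EN}. By (H1), $\Vert e^{ZL}(1-\Pi )\Vert \rightarrow 0$ as $Z\rightarrow \infty$. Fix $Z_{0}$ so that this norm and $e^{-Z_{0}}$ are below $1/16$.

With $S_{\pm }=e^{Z(A+K_{\pm })}$, the difference $\Delta =e^{ZL_{r}}-(S_{+}+S_{-}-S_{0})$ obeys
\[
\Delta _{Z}=L_{r}\Delta +K_{+}(S_{-}-S_{0})+K_{-}(S_{+}-S_{0}),\qquad \Delta (0)=0.
\]
In the frame of one soliton, $S_{\pm }-S_{0}$ is a fixed compact operator, and $K_{\mp }\rightarrow 0$ strongly as $r\rightarrow \infty$. So the source tends to zero in norm at each $Z$, and $\Vert \Delta (Z_{0})\Vert \rightarrow 0$ by dominated convergence. The claim follows, as $S_{-}w=JS_{+}w$.
\end{proof}

\subsection{The analytical procedure}

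For $q=(r,v)$ define
\[
G_{q}f=e^{iv(X-r/2)/2}f(X-r/2,T),\qquad Q_{+}=G_{q}Q,\quad Q_{-}=JQ_{+},\quad \Psi _{q}=Q_{+}+Q_{-}.
\]
Thus $r$ is the separation and $\pm v/2$ are the velocities. By the implicit function theorem, a field close to such a pair has a locally unique representation
\begin{equation}
u=e^{i\theta }(\Psi _{q}+w),\qquad \langle G_{q}\eta _{j},w\rangle =0\quad (j=1,2,3).  \label{dec}
\end{equation}
Since $H^{2}$ is an algebra, the solution and its representation continue as long as $1/r$, $|v|$ and $\Vert w\Vert$ stay small. The symbol $o(1)$ refers to these three quantities. We use the two scales
\[
\delta (r)=r^{-1/2}e^{-ar},\qquad \varepsilon (r)=e^{-0.9ar}.
\]

With the dot standing for $d/dZ$, direct differentiation gives $(\partial _{Z}+i\dot{\theta}-A)G_{q}=G_{q}(-A+\sum \mu _{l}B_{l})$, where
\[
\mu _{1}=(\dot{r}-v)/2,\qquad \mu _{2}=\dot{v}/2,\qquad \mu _{3}=\dot{\theta}-v\dot{r}/4+v^{2}/8.
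\]
Equation (\ref{u}) becomes
\begin{equation}
w_{Z}=(A-i\dot{\theta})w+N(\Psi _{q}+w)-N(Q_{+})-N(Q_{-})-\textstyle\sum_{l}\mu _{l}(1+J)G_{q}e_{l}.  \label{w}
\end{equation}
Differentiate the constraints in Eq. (\ref{dec}), and note that $\langle G_{q}L^{\ast }\eta _{j},w\rangle =0$. This yields
\begin{multline}
\mu _{j}+\sum_{l}\left[ \langle G_{q}\eta _{j},JG_{q}e_{l}\rangle +\langle G_{q}B_{l}^{\ast }\eta _{j},w\rangle \right] \mu _{l}\\
=\mu _{j}^{0}(q)+\langle G_{q}\eta _{j},N(\Psi _{q}+w)-N(\Psi _{q})-N^{\prime }(Q_{+})w\rangle ,  \label{mod}
\end{multline}
where $\mu _{j}^{0}=\langle G_{q}\eta _{j},I_{q}\rangle$ and $I_{q}=N(\Psi _{q})-N(Q_{+})-N(Q_{-})$.

By Lemma \ref{tails}, $\Vert I_{q}\Vert$ and $\langle G_{q}\eta _{j},JG_{q}e_{l}\rangle$ are $O(\varepsilon )$. The last term in Eq. (\ref{mod}) is $O(\varepsilon \Vert w\Vert +\Vert w\Vert ^{2})$, and its derivative in $w$ is $O(\varepsilon +\Vert w\Vert )$. In addition, $I_{q}=N^{\prime }(Q_{+})Q_{-}+O(|Q_{+}||Q_{-}|^{2})$, whence
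\begin{equation}
\mu _{j}^{0}=\sigma \re\Big[ e^{-ivr/2}\iint \overline{K^{\ast }\eta _{j}}\,e^{-ivX}Q(X+r,T)\,dXdT\Big] +O(\varepsilon ^{2}).  \label{mu0}
\end{equation}
These bounds also hold for derivatives in $r$ and $v$.

\emph{The static family.} Fix a large $r$. In Eq. (\ref{w}) set $w_{Z}=0$, $v=-2\mu _{1}$ and $\dot{\theta}=\mu _{3}-v^{2}/8$, and regard $\mu _{2}$ as a free multiplier. Together with the constraints, this is a system for $(w,\mu )\in H^{4}\times \mathbb{R}^{3}$. Its residual at zero is $O(\varepsilon )$. Up to $O(\varepsilon )$, its linearization at zero is
\[
L_{r}w-\textstyle\sum_l \mu _{l}(1+J)G_{q}e_{l}=g,\qquad \langle G_{q}\eta _{j},w\rangle =b_{j},\qquad q=(r,0).
\]
Pairing with $G_{q}\eta _{j}$ gives $|\mu |\lesssim \Vert g\Vert +|b|+\varepsilon \Vert w\Vert$. Lemma \ref{damp} and the identity $w=e^{Z_{0}L_{r}}w-\int_{0}^{Z_{0}}e^{sL_{r}}L_{r}w\,ds$ then give $\Vert w\Vert +|\mu |\lesssim \Vert g\Vert +|b|$. The operator is Fredholm of index zero, hence invertible, uniformly in $r$.

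The implicit function theorem provides a smooth solution $W(r)$, $\mu ^{s}(r)$, $v_{s}=-2\mu _{1}^{s}$, which is $O(\varepsilon )$ with its $r$-derivatives. It satisfies Eq. (\ref{mod}) with the term containing $B_{2}^{\ast }$ omitted. Thus $\mu _{j}^{s}=\mu _{j}^{0}(r,0)+O(\varepsilon ^{2})$, and $v_{s},v_{s}^{\prime }=O(\delta )$. We define the potential as $V(r)=2\int_{r}^{\infty }\mu _{2}^{s}\,dr$. By Eq. (\ref{mu0}), Lemma \ref{tails} and (H2),
\begin{equation}
V^{(k)}(r)=\re\left[ (-m)^{k}\mathcal{C}r^{-1/2}e^{-mr}\right] +O(\delta /r),\qquad \mathcal{C}=2\sigma c_{0}I_{1}I_{2}/m\neq 0.  \label{V}
\end{equation}

At large $r$, the potential has alternating nondegenerate minima $R_{n}$ and maxima $\bar{R}_{n}$, with $\bar{R}_{n-1}<R_{n}<\bar{R}_{n}$ and spacing tending to $\pi a$. At each of them $\mu _{2}^{s}=0$, so $\Psi _{r,v_{s}}+W$ is an \emph{exact stationary bound state}, up to a uniform rotation of the phase. We denote
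\[
V_{n}=V(\bar{R}_{n})>0,\qquad P_{n}=\sqrt{V_{n}/2},\qquad \Omega _{n}^{2}=V^{\prime \prime }(R_{n}).
\]
The critical velocities $P_n$ are asymptotically geometric, $P_{n+1}/P_{n}\rightarrow e^{-\pi a^{2}}$.

\emph{The equations of motion.} Write
\[
v=v_{s}(r)+p,\qquad w=W(r)+z,\qquad y=\Vert z\Vert ,\qquad \Lambda =|p|+|V^{\prime }|/\sqrt{\delta }.
\]
Subtraction of the static version from Eq. (\ref{mod}) gives
\[
\mu _{j}-\mu _{j}^{s}=\mu _{j}^{0}(r,v)-\mu _{j}^{0}(r,v_{s})+O(\varepsilon ^{2}|p|+\varepsilon |V^{\prime }|+\varepsilon y+y^{2}),
\]
where $\varepsilon |V^{\prime }|$ accounts for the omitted term. By Eq. (\ref{mu0}), the difference of the $\mu _{j}^{0}$ is $O(r\delta |p|)$. For $j=2$, expand the factor $e^{-ivr/2}$. With $h=m\mathcal{C}r^{-1/2}e^{-mr}$, the result is
\[
2\mu _{2}^{0}(r,v)-2\mu _{2}^{0}(r,v_{s})=\tfrac{1}{2}rp\im h+O(\delta |p|+r^{2}\delta p^{2}).
\]
Since $m-a=-i/a$, Eq. (\ref{V}) gives $\im h=a(V^{\prime \prime }+aV^{\prime })+O(\delta /r)$. Finally, $\dot{r}=p+2(\mu _{1}-\mu _{1}^{s})$ and $\dot{p}=2\mu _{2}-v_{s}^{\prime }\dot{r}$. Therefore
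\begin{align}
\dot{r}& =p+O(\varepsilon \Lambda +\varepsilon y+y^{2}),  \label{r} \\
\dot{p}& =-V^{\prime }+\frac{ar}{2}(V^{\prime \prime }+aV^{\prime })p+O(\delta \Lambda +r^{2}\delta p^{2}+\varepsilon y+y^{2}).  \label{p}
\end{align}
Without the expansion, one also has $\dot{p}=-V^{\prime }+O(r\delta \Lambda +\varepsilon y+y^{2})$.

The second term in Eq. (\ref{p}) has a simple meaning. The tail $e^{-mX}$ is a wave with group velocity $1/a$, which reaches the other soliton with the delay $ar$. As in any oscillator, a delayed restoring force acts as negative friction.

\begin{lemma}\label{slave}
Let $\ell =\varepsilon \Lambda$. There is $M$ with the following property, valid while $1/r$, $|p|$, $y$ are small. Once $y\leq M\ell$, the bound $y\lesssim \ell$ persists, and $\ell$ cannot reach zero from a positive value. We call such a solution \emph{slaved}. Until then, $\ell +y\lesssim y(0)e^{-cZ}$.
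\end{lemma}

\begin{proof}
Subtract the static equation from Eq. (\ref{w}) on an interval $[Z,Z+Z_{0}]$, and freeze $r$ in the linear operator. This gives $z_{Z}=L_{r}z+g$. The source consists of $-W^{\prime }\dot{r}$, of terms proportional to $\mu -\mu ^{s}$, of terms $O(\varepsilon |p|)$ due to $v\neq v_{s}$, and of terms $o(1)y$. Thus $\Vert g\Vert \leq C\ell +o(1)y$. The constraints on $w$ and $W$ bound $\langle \eta _{j}(X-r/2,T),z\rangle$ in the same way.

By Eqs. (\ref{r}) and (\ref{p}), $|\dot{\ell}|\leq o(1)(\ell +y)$. So on the interval $y\lesssim y(Z)+\ell (Z)$, and $\ell$ changes by $o(1)[y(Z)+\ell (Z)]$. Lemma \ref{damp} gives
\[
y(Z+Z_{0})\leq \tfrac{1}{2}y(Z)+C_{1}\ell (Z).
\]
Take $M\geq 4C_{1}$. If $y\leq M\ell$, the same holds one step later, and $\ell$ changes by a factor $1+o(1)$. Otherwise $y$ is multiplied by at most $3/4$.
\end{proof}

Slaved data exist for every $(r,p)$, because the constraints can be met with $z=O(\varepsilon |p|)$, and $M$ may be taken large. For slaved solutions the terms $\varepsilon y+y^{2}$ in Eqs. (\ref{r}) and (\ref{p}) are absorbed by the others. The energy $E=p^{2}/2+V$ then obeys $\dot{E}=O(r\delta \Lambda ^{2})$ and, more accurately,
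\begin{equation}
\dot{E}=\frac{ar}{2}(V^{\prime \prime }+aV^{\prime })p^{2}+O(\delta \Lambda ^{2}+r^{2}\delta |p|^{3}).  \label{E}
\end{equation}

\subsection{Possible outcomes of the interaction}

Fix $M_{0}$ such that $|V|+|V^{\prime }|/a\leq M_{0}\delta /10$ at large $r$. We call the set $p^{2}\geq M_{0}\delta (r)$ the \emph{free zone}, and its complement the \emph{inner zone}. For a slaved solution in the free zone, $E\asymp p^{2}$, $\dot{r}=p(1+o(1))$, and
\begin{equation}
\frac{d\sqrt{E}}{dr}=O(r\delta ),\qquad \frac{d}{dZ}\frac{p^{2}}{\delta }=\frac{p}{\delta }\left[ (a+o(1))p^{2}-2V^{\prime }\right] .  \label{free}
\end{equation}
The last bracket is positive. Therefore a free solution with $p<0$ enters the inner zone with a nearly unchanged energy, and the inner zone can be left only with $p>0$. A free solution with $p>0$ \emph{escapes}: $r\rightarrow \infty$, $w\rightarrow 0$, and $v$ tends to a positive limit.

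\begin{lemma}\label{H}
In the inner zone there is a function $H(r,p)$, with $|H-E|\lesssim r\sqrt{\delta }\Lambda ^{2}$ and $H(r,0)=V(r)$, such that $\dot{H}\geq cr\delta \Lambda ^{2}$ for slaved solutions at large $r$.
\end{lemma}

\begin{proof}
In this zone $\Lambda \lesssim \sqrt{\delta }$, and $\delta \Lambda ^{2}\asymp \delta p^{2}+V^{\prime 2}$. Put $Y_{1}=ap^{3}/3-pV^{\prime }$ and $Y_{2}=pV^{\prime }V^{\prime \prime }/\delta$. Both are $O(\sqrt{\delta}\Lambda^2)$. Up to $O(\delta \Lambda ^{2}/r)$,
\begin{align}
\dot{Y}_{1}& =V^{\prime 2}-(V^{\prime \prime }+aV^{\prime })p^{2},  \label{Y} \\
\dot{Y}_{2}& =p^{2}V^{\prime \prime 2}/\delta -V^{\prime 2}V^{\prime \prime }/\delta +O(|V^{\prime }|p^{2})\geq c\delta p^{2}-C_{2}V^{\prime 2}.  \notag
\end{align}
The inequality uses $V^{\prime 2}+V^{\prime \prime 2}\gtrsim \delta ^{2}$, which follows from Eq. (\ref{V}), along with Young's inequality for $|V^{\prime }|p^{2}$ and $p^{2}\leq M_{0}\delta$. Define
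\[
H=E+\frac{ar}{2}\Big( Y_{1}+\frac{Y_{2}}{2C_{2}}\Big) .
\]
The first term of Eq. (\ref{E}) cancels in $\dot H$. Differentiation of the prefactor $r$ adds $O(\delta \Lambda ^{2})$. Hence $\dot{H}\geq (ar/4)(V^{\prime 2}+c\delta p^{2}/C_{2})-O(\delta \Lambda ^{2})$, which proves the claim for large $r$.
\end{proof}

On a barrier top $V^{\prime }=0$, so that
\begin{equation}
\dot{r}=p(1+o(1)),\qquad H\geq V_{n}\qquad \text{at }r=\bar{R}_{n}.  \label{top}
\end{equation}
Fix a small $\vartheta >0$. An energy $E>0$ is called \emph{regular} if $|E/V_{n}-1|\geq \vartheta$ for all $n$. Its turning point $R$ is the largest root of $V(R)=E$.

\begin{lemma}\label{reg}
(i) Let a slaved solution have a sufficiently small regular energy at some point with $r\geq R$. Then it follows the orbit of $\ddot{r}=-V^{\prime }$ in the plane $(r,p)$, with the relative error $O(R\sqrt{\delta (R)})$, and escapes. (ii) For large $n$, a slaved solution with $r>\bar{R}_{n-1}$ and $E\leq (1+\vartheta )V_{n}$ keeps $r>\bar{R}_{n-1}$ and $E\leq (1+2\vartheta )V_{n}$ forever.
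\end{lemma}

\begin{proof}
Regularity and Eq. (\ref{V}) imply $E\asymp \delta (R)$ and $E-V(r)\gtrsim E\min (1,r-R)$ for $r\geq R$. Use the variables $r-R$, $p/\sqrt{\delta (R)}$ and $Z\sqrt{\delta (R)}$. In them, the part of the conservative orbit lying in the inner zone is bounded and takes a bounded time, and Eqs. (\ref{r}), (\ref{p}) perturb it by $O(R\sqrt{\delta (R)})$. Gronwall's inequality applies to this part, and Eq. (\ref{free}) to the rest. This proves (i).

To reach $\bar{R}_{n-1}$, the solution must first attain the regular energy $(1+\vartheta )V_{n}<V_{n-1}$. At that moment $r\geq R$, so (i) gives (ii).
\end{proof}

\begin{theorem}\label{T1}
Assume (H1) and (H2). There is $\rho >0$ with the following property. Let $u(0)=Ju(0)$ and $\Vert u(0)-\Psi _{r,v}\Vert \leq \rho$, where $r\geq 1/\rho$ and $|v|\leq \rho$. Then the solution keeps the two-soliton form (\ref{dec}) for all $Z>0$. It either escapes or converges, up to the phase, to one of the stationary bound states. In particular, no periodic, quasiperiodic or chaotic wobbling persists.
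\end{theorem}

\begin{proof}
Fix $n$ so large that the estimates above hold for $r\geq \bar{R}_{n-1}$, $E\leq V_{n-1}$ and small $y$. Before slaving sets in, $\dot{E}=O(\ell +y)$, so Lemma \ref{slave} bounds the total change of $E$ by $Cy(0)$. For small $\rho$ we thus have $E<V_{n}$, and hence $r>\bar{R}_{n-1}$, throughout this stage.

Suppose that the stage never ends. Then $\varepsilon \Lambda$ and $y$ decay at a fixed exponential rate, while $\varepsilon$ varies at a rate $o(1)$. So $\Lambda$ decays exponentially too, and $r$ converges to a zero of $V^{\prime }$.

Otherwise the solution becomes slaved, and Lemma \ref{reg}(ii) keeps it in the domain of our estimates forever. If it does not escape, it eventually stays in the inner zone, where $H$ does not decrease and $|H|\lesssim \delta (r)$. Were $r$ unbounded, the solution would cross a barrier top. By Eq. (\ref{top}), $H$ would then stay above a positive constant, contrary to $|H|\lesssim \delta$. Thus $r$ is bounded, and Lemma \ref{H} gives $\int^{\infty }\Lambda ^{2}dZ<\infty$. As $\Lambda$ is Lipschitz in $Z$, it tends to zero. Hence $p\rightarrow 0$, $z\rightarrow 0$, and $r$ tends to a zero of $V^{\prime }$.
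\end{proof}

Near the bottom of a well, $H-V(R_{n})\asymp \Lambda ^{2}$. Since $H$ grows, a nonstationary slaved solution cannot converge there. Its only possible stationary limit is a barrier top.

\subsection{Head-on collisions}

The next result applies both to in-phase solitons and to solitons with opposite signs. The relative sign enters only through $\mathcal{C}$.

\begin{theorem}\label{T2}
Assume (H1) and (H2). Let the solitons be launched from afar with velocities $\pm P$, that is, $u(0)=Ju(0)$, $\Vert u(0)-\Psi _{r_{0},-2P}\Vert \leq P^{2}$ and $\delta (r_{0})\leq P^{4}$. For all sufficiently small $P>0$ the following holds.

(i) The solitons neither merge nor form a wobbling dipole. Their velocity $p$ changes sign at most once, and they either escape or come to rest on a barrier top. The closest approach is
\[
r_{\min }=\frac{2}{a}\ln \frac{1}{P}-\frac{1}{2a}\ln \ln \frac{1}{P}+O(1).
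\]

(ii) Fix $\vartheta >0$. If $P<P_{\ast }(\vartheta )$ and $|P/P_{n}-1|\geq \vartheta$ for all $n$, the solitons rebound, and their final velocities are $\pm P_{\mathrm{out}}$, with
\begin{equation}
P_{\mathrm{out}}=P+aR\,\mathcal{I}(\varphi )P^{2}+O(P^{2}).  \label{law}
\end{equation}
Here $R$ is the largest root of $V(R)=2P^{2}$, so that $aR\sim 2\ln (1/P)$. Further, $\varphi =R/a+\arg \mathcal{C}$ and
\[
\mathcal{I}(\varphi )=\frac{1}{2}\int_{0}^{\infty }\frac{\phi ^{\prime }(x)^{2}\,dx}{\sqrt{1-\phi (x)}}-\frac{2a}{3},\qquad \phi (x)=e^{-ax}\frac{\cos (\varphi +x/a)}{\cos \varphi }.
\]
\end{theorem}

\begin{proof}
Initially $y\lesssim P^{2}$ and $\ell \asymp \varepsilon P$. By Lemma \ref{slave}, slaving sets in over a distance $O(r_{0})$. During this stage $r$ changes by $O(Pr_{0})$, and $p$ by $O(P^{3})$. We thus obtain a slaved solution in the free zone, with $p<0$ and $E=2P^{2}+O(P^{3})$. It enters the inner zone at $\delta (r)\asymp P^{2}$. Lemma \ref{reg}(ii), with the smallest barrier height exceeding $E$ taken as $V_n$, keeps $\delta (r)\lesssim P^{2}$. This gives $r_{\min }$. The two alternatives in (i) follow from Theorem \ref{T1} and the remark after it.

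At a zero of $p$ we have $\dot{p}=-V^{\prime }(1+o(1))\neq 0$ and $H=V$. Let the first zero occur at $r=r_{1}$. By the choice of $M_{0}$, Eq. (\ref{top}) and the growth of $H$, the value $V(r_{1})$ exceeds all barriers to the right of $r_{1}$. A second zero would require $V^{\prime }>0$ and $V>V(r_{1})$. Such points lie beyond a barrier top located to the left of $r_{1}$. By Eq. (\ref{top}), that top cannot be crossed leftward while $p>0$. This proves (i).

In case (ii) the energy is regular, with $\vartheta/2$ in place of $\vartheta$, so Lemma \ref{reg}(i) gives the rebound. Integrate Eq. (\ref{E}) over the collision. The integrands decay exponentially in $r-R$, and $\int (1+|r-R|)\delta \Lambda ^{2}dZ\lesssim P^{3}$. Hence the remainder in Eq. (\ref{E}), and the replacement of the prefactor $r$ by $R$, contribute $O(P^{3})$. Passing to the conservative orbit costs $O(R^{2}P^{4})$.

On that orbit Eq. (\ref{Y}) is exact, and $Y_{1}$ runs from $-a(2P)^{3}/3$ to $a(2P)^{3}/3$. Therefore
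\[
2P_{\mathrm{out}}^{2}-2P^{2}=\frac{aR}{2}\Big[ \int V^{\prime 2}dZ-\frac{2a}{3}(2P)^{3}\Big] +O(P^{3}).
\]
By Eq. (\ref{V}), $V(R+x)/(2P^{2})$ and its derivatives differ from those of $\phi (x)$ by $O((1+x)e^{-ax}/R)$, and both functions equal $1$ at $x=0$. With $dZ=|dr/p|$ and $p^{2}=4P^{2}-2V$, the bracket becomes $(2P)^{3}[\mathcal{I}(\varphi )+O(1/R)]$. This is Eq. (\ref{law}).
\end{proof}

Up to $o(1)$ and modulo $2\pi$, the angle $\varphi$ is determined by the ratio of $P$ to the next larger critical velocity. The coefficient $\mathcal{I}$ is thus asymptotically periodic in $\ln P$, with period $\pi a^{2}$. The function $\mathcal{I}(\varphi )$ involves no property of the soliton except $\omega$.

\section{Wobbling dipoles}

\subsection{Self-excitation and breakup}

We now consider pairs which start inside a well. As in Ref. \cite{WM}, we call them horizontal dipoles, although both values of $\sigma$ are allowed. By Eq. (\ref{V}), all distant wells have the same shape:
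\[
V(R_{n}+x)=\Omega _{n}^{2}[\mathcal{U}(x)+O(1/R_{n})],\qquad \mathcal{U}(x)=-\frac{e^{-ax}}{|m|^{2}}\Big( \cos \frac{x}{a}+a^{2}\sin \frac{x}{a}\Big) .
\]
This holds with derivatives, and $\mathcal{U}^{\prime }(0)=0$, $\mathcal{U}^{\prime \prime }(0)=1$. We measure the oscillations by the level $\xi =[E-V(R_{n})]/\Omega _{n}^{2}$. In the potential $\mathcal U$, closed orbits correspond to $0<\xi <\xi _{\ast }=(1+e^{-\pi a^{2}})/|m|^{2}$.

Let $\mathcal{D}_{\xi }$ be the interior of such an orbit in the phase plane of $d^{2}x/dt^{2}=-\mathcal{U}^{\prime }$, where $t=\Omega _{n}Z$. Let $S(\xi )$ be its area, and define
\[
\mathcal{R}(\xi )=\frac{1}{\mathcal{U}(0)S(\xi )}\iint_{\mathcal{D}_{\xi }}\mathcal{U}.
\]

\begin{lemma}\label{R}
One has $\oint (\mathcal{U}^{\prime \prime }+a\mathcal{U}^{\prime })(dx/dt)^{2}dt=S\mathcal{R}$. The function $\mathcal{R}$ strictly decreases from $1$ at $\xi =0$ to a value $\lambda _{\ast }>0$ at $\xi =\xi _{\ast }$. At small levels, $\mathcal{R}=1-|m|^{2}\xi /4+o(\xi )$.
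\end{lemma}

\begin{proof}
For any $f(x)$, $\oint f\,(dx/dt)^{2}dt=\iint_{\mathcal{D}_{\xi }}f$. This vanishes for $f=\mathcal{U}^{\prime }$, the integrand being a total derivative. The first claim now follows from $\mathcal{U}^{\prime \prime }+2a\mathcal{U}^{\prime }+|m|^{2}\mathcal{U}=0$ and $\mathcal{U}(0)=-1/|m|^{2}$. Integration by parts also gives $S\mathcal{R}=\oint \mathcal{U}^{\prime 2}dt$, which is positive, including on the separatrix.

The mean of $\mathcal{U}$ over $\mathcal{D}_{\xi }$ is its mean over the well with the weight $[\xi +\mathcal{U}(0)-\mathcal{U}(x)]_{+}^{1/2}$. For $\xi _{2}>\xi _{1}$, the ratio of the second weight to the first is an increasing function of $\mathcal{U}$, and is infinite where only the first one vanishes. Hence the mean strictly increases with $\xi$. Since $\mathcal{U}(0)<0$, $\mathcal{R}$ decreases. For small $\xi$ the mean is $\mathcal{U}(0)+\xi /4+o(\xi )$.
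\end{proof}

\begin{theorem}\label{T3}
Assume (H1) and (H2), fix $\vartheta >0$, and let $n$ be large. Consider a slaved solution in the $n$-th well, with $0<\xi \leq \xi _{\ast }-\vartheta$. In one oscillation its level increases by
\begin{equation}
\Delta \xi =\tfrac{1}{2}aR_{n}\Omega _{n}S(\xi )\left[ \mathcal{R}(\xi )+O(1/R_{n})\right] ,  \label{gain}
\end{equation}
uniformly in $\xi$. In particular, the amplitude of small oscillations grows at the rate $\tfrac{1}{4}aR_{n}\Omega _{n}^{2}[1+O(1/R_{n})]$. The solution either tends to the barrier top $\bar{R}_{n}$, or breaks up into two solitons with velocities $\pm P_{\mathrm{out}}$, where
\begin{equation}
P_{\mathrm{out}}=P_{n}(1+o(1))=\frac{\Omega _{n}e^{-\pi a^{2}/2}}{2(1+\omega ^{2})^{1/4}}(1+o(1)),\qquad n\rightarrow \infty .  \label{break}
\end{equation}
All the stationary bound states at $R_n$ and $\bar R_n$ with large $n$ are unstable.
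\end{theorem}

\begin{proof}
On the orbits considered, $\Lambda ^{2}\asymp \Omega _{n}^{2}\xi$, $S\asymp \xi$, and the period is $\asymp 1/\Omega _{n}$. All perturbations in Eqs. (\ref{r}) and (\ref{p}) are bounded by multiples of $\Lambda$. So over one period the solution follows the conservative orbit with the relative error $O(R_{n}\Omega _{n})$, however small $\xi$ is.

Integrate Eq. (\ref{E}) over the period. Its remainder, the replacement of $r$ by $R_{n}$, and the replacement of $V$ by $\Omega _{n}^{2}\mathcal{U}$ contribute $O(\Omega _{n}^{3}\xi )$. By Lemma \ref{R}, the main term is $aR_{n}\Omega _{n}^{3}S\mathcal{R}/2$, which gives Eq. (\ref{gain}). For small $\xi$, $S\approx 2\pi \xi$, the period is $\approx 2\pi /\Omega _{n}$, and the amplitude is $\approx \sqrt{2\xi }$. This gives the growth rate.

By Theorem \ref{T1}, the solution tends to a barrier top or escapes. It cannot reach $\bar{R}_{n-1}$, by Lemma \ref{reg}(ii). If it crosses $\bar{R}_{n}$, then $H\geq V_{n}$ from then on in the inner zone, so it cannot stop on the lower barriers. By Lemma \ref{H} and Eq. (\ref{free}), its final energy is at least $V_{n}(1-o(1))$. Lemma \ref{reg}(ii), with arbitrarily small $\vartheta$, gives the matching upper bound. Equation (\ref{break}) follows from $V_{n}=\Omega _{n}^{2}[\mathcal{U}(\pi a)+o(1)]$.

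The instability at $R_{n}$ is contained in Eq. (\ref{gain}). Slaved data at $r=\bar{R}_{n}$ with arbitrarily small $p>0$ have $H>V_{n}$. They cannot converge to this top, and so leave its neighborhood by Theorem \ref{T1}.
\end{proof}

The number of oscillations needed for an appreciable growth is of order $1/(R_{n}\Omega _{n})$, which is exponentially large in the separation. A wide dipole may therefore look persistent over a very long distance.

\subsection{Persistent wobbling under weak spatial filtering}

The self-excitation can be saturated by weak friction. Add the term $\nu F(-i\partial _{X})u$ to the right-hand side of Eq. (\ref{u}). Here $F(k)$ is even, real on the real axis, and bounded and analytic in the strip $|\im k|<2a$. An example is the Gaussian filter $F=e^{-k^{2}}-1$. Suppose that the friction coefficient
\[
\Gamma =-\nu \langle \eta _{2},F^{\prime }(-i\partial _{X})Q\rangle
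\]
is positive, i.e., that the filter slows down a single soliton. All other notation refers to $\nu =0$.

\begin{theorem}\label{T4}
Assume (H1) and (H2). Fix $F$ and $\lambda \in (\lambda _{\ast },1)$, and let $\xi _{\lambda }$ be the unique root of $\mathcal{R}(\xi )=\lambda$. For every small $\vartheta >0$ and all large $n$, choose $\nu$ so that $\Gamma =\lambda aR_{n}\Omega _{n}^{2}/2$. Then every solution $u=Ju$ which starts in the $n$-th well, with $y\leq \varepsilon (R_{n})$ and $\vartheta \leq \xi \leq \xi _{\ast }-\vartheta$, oscillates in this well forever. After a finite distance it satisfies $|\xi -\xi _{\lambda }|\leq \vartheta$ for all $Z$.
\end{theorem}

\begin{proof}
We have $|\nu |\asymp R_{n}\delta \lesssim \varepsilon$. The filter is bounded on $H^{2}$, commutes with $J$, and preserves the decay in Lemma \ref{tails}(i). It adds $O(\varepsilon )$ to the source $g$ in the proof of Lemma \ref{slave}, so that $y\lesssim \varepsilon$ persists while the pair stays in the well.

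The right-hand side of Eq. (\ref{mod}) acquires the term
\[
\nu \langle \eta _{j},F(-i\partial _{X}+v/2)Q\rangle +O(\varepsilon ^{2}).
\]
For $j=1,2$, its first part vanishes at $v=0$ by parity. For $j=2$, this part equals $-\Gamma v/2+O(\nu v^{2})$. While $\vartheta /2\leq \xi \leq \xi _{\ast }-\vartheta /2$, we have $\Lambda \asymp \sqrt{\delta }$, and hence $\varepsilon ^{2}\lesssim \delta \Lambda$. Thus Eqs. (\ref{r}) and (\ref{p}) hold with the same errors as for slaved solutions, and with $-\Gamma p$ added to $\dot{p}$.

As $\oint p^{2}dZ=\Omega _{n}S[1+O(1/R_n)]$, the calculation leading to Eq. (\ref{gain}) now gives
\[
\Delta \xi =\tfrac{1}{2}aR_{n}\Omega _{n}S(\xi )\left[ \mathcal{R}(\xi )-\lambda +O(1/R_{n})\right] .
\]
By Lemma \ref{R}, for large $n$ and $|\xi -\xi _{\lambda }|\geq \vartheta /2$, this increment is directed toward $\xi _{\lambda }$ and is of order $R_{n}\Omega _{n}$. Within a period $\xi$ varies by $O(R_{n}\Omega _{n})=o(1)$. So the level enters the $\vartheta$-neighborhood of $\xi _{\lambda }$ and never leaves it.
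\end{proof}

Near the onset, $\lambda \rightarrow 1$, Lemma \ref{R} gives the squared amplitude of the oscillations of the separation as $2\xi _{\lambda }\approx 4(1-\lambda )/\sqrt{1+\omega ^{2}}$.

\section{Conclusion}

We have classified the evolution of slow, well-separated, mirror-symmetric soliton pairs in the 2D diffractive-diffusive CQ CGLE. The diagrams of collision outcomes of Ref. \cite{WM} acquire a further region at the smallest velocities, for both relative signs. In it the solitons stay at a distance $\approx (2/a)\ln (1/P)$ or more. Away from a geometric sequence of critical velocities, they rebound according to Eq. (\ref{law}).

Wide horizontal wobbling dipoles are long-lived transients. They are excited by the delay of the interaction, and their breakup velocities are given by Eq. (\ref{break}). The relations between the separation, frequency, growth rate and breakup velocity depend on the soliton only through its propagation constant. With a weak spatial filter of suitable strength, the wobbling persists in any chosen distant well, at a uniquely selected amplitude.

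The results are conditional on (H1) and (H2), and the thresholds have not been evaluated numerically. Under these assumptions, the mergers observed in Ref. \cite{WM}, and any truly persistent horizontal dipole of Eq. (\ref{CGL}), must lie outside the slow, well-separated domain of Theorem \ref{T1}. The same applies to stable bound states of the kind found in Ref. \cite{VKR}. That close-range regime is not covered here, nor are vertical dipoles, three-soliton collisions, or the stability of the filtered dipoles against symmetry-breaking perturbations.

\end{document}
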